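# The Multidimensional Riemann Problem in Thermoelasticity: Contact Discontinuities, Shear Fronts, and Rarefaction Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nonisentropic thermoelasticity of neo-Hookean type in two and three dimensions, with initial data that jump across a closed curved hypersurface and obey no compatibility conditions. Suppose that the planar Riemann problems at the points of the hypersurface contain no shock, and that the pressure jump at their contact discontinuity is below an explicit bound. We prove that the jump is resolved, locally in time, into five curved waves: two pressure waves, two shear fronts, and a thermoelastic contact discontinuity. The waves may be strong. The theorem applies to an open set of data, to vortex-sheet data of any strength, and, when the volumetric energy is quadratic, to all data with small jumps. The main difficulty lies at the shear fronts, where the physical energy estimate does not close. We use instead a degenerate energy attached to the shear rays, and handle the derivative that it misses by two integrations by parts.

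## 1 Introduction

This paper concerns a thermoelastic solid that does not conduct heat, in two or three space dimensions, with the constitutive law of Chen–Secchi–Wang [2].

Those authors studied thermoelastic contact discontinuities, which are material interfaces with continuous velocity and discontinuous entropy. They proved tame a priori estimates for the linearized problem, when the jump is below a threshold and the interface is flat in the reference configuration. Such a front appears alone only if the data satisfy many compatibility conditions. A general jump emits waves of all families at once. Constructing this fan for a jump across a curved hypersurface is the *multidimensional Riemann problem*, for which the theory of single fronts is a preparation.

Single waves were constructed by Majda [14] (shocks), Alinhac [1] (rarefactions), and Coulombel–Secchi [7] (two-dimensional supersonic vortex sheets). Harabetian [10] resolved piecewise analytic jumps by convergent series. Outside the analytic class, fans were constructed by Métivier [16] for two shocks, and by Chen–Li [5], Luo–Yu [13], and Jia–Luo [11] in gas dynamics. In a three-dimensional gas, a generic jump emits a violently unstable vortex sheet, so no theory for general smooth data is expected there.

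The multidimensional results known to us in elastodynamics treat one wave at a time. They include shocks [17, 18, 21] and vortex sheets [3, 4], the latter under a constraint that forces $\det F=0$ on the sheet. When $\det F>0$, a jump of the tangential velocity is carried instead by two *shear fronts*, which move through the material. We know of no nonlinear multidimensional existence theorem for these fronts outside the analytic class.

Our goal is to solve the multidimensional Riemann problem whenever the planar problems contain no shock and the contact satisfies a bound weaker than that of [2] (Theorem 3.1). The hypersurface is arbitrary, and the hypotheses involve only the traces of the data on it. For materials with quadratic volumetric energy, every small jump is resolved. For every material in the class, a vortex sheet of any strength splits into two shear fronts, also in three dimensions.

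The main obstacle is that the coefficients jump across the moving shear fronts. The physical energy identity then contains a boundary term that the energy does not control. We use a multiplier that coincides on each shear front with the direction of the shear rays. This removes the boundary term for any amplitude, at the price of an energy that misses the normal derivative of the displacement at top order. That derivative enters only the equations of the noncharacteristic variables, and with Lipschitz coefficients. Two integrations by parts therefore close the estimate without loss.

Several ideas come from earlier work:

- Lagrangian coordinates were used for transversal contact discontinuities by Wang–Xin [23].
- Conormal estimates follow Guès [9] and Secchi [20]; smooth layered solutions appear in Corli–Guès [6].
- Our multiplier is in the spirit of Trakhinin's secondary symmetrization [22], and the integrations by parts are related to Alinhac's good unknown [1].
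- Convexification by null Lagrangians is classical [8].
- Formal series for fans appear in [10, 12], and the reduction of characteristic problems to Cauchy problems is due to Rendall [19].

We do not treat fans containing shocks. A shock produces entropy, which would enter our shear-front estimate with a loss of derivatives.

Section 2 formulates the problem. Section 3 states the theorem and a perturbation result, Proposition 3.2, which is proved in Sections 4–7. The theorem is deduced in Section 8, using a lemma proved in Appendix A.

## 2 Formulation of the Nonlinear Problem

### 2.1 Equations of Motion

Let $d\in\{2,3\}$. For a motion $y(t,X)$, $X\in\mathbb R^d$, write
$$v=\partial_ty,\qquad F=\nabla y,\qquad J=\det F>0,\qquad Q=\operatorname{cof}F .$$
With unit reference density, the internal energy of [2] is
$$e=\tfrac12|F|^2+h(J,S),\qquad p:=-h_J,\qquad \kappa:=h_{JJ}>0,$$
where $S$ is the entropy and $h$ is smooth. The Piola stress is $\Sigma=F-pQ$, and the equations are
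$$\partial_tv=\operatorname{div}\Sigma,\qquad \partial_t(\tfrac12|v|^2+e)=\operatorname{div}(\Sigma^{\mathsf T}v),\qquad \partial_tS\ge0. \tag{2.1}$$
Our solutions have $S=S_0(X)$. Where they are smooth, (2.1) reduces to
$$\mathcal P(y):=\partial_t^2y-\Delta y+\operatorname{div}\big(p(J,S_0)Q\big)=0. \tag{2.2}$$
We use $\operatorname{div}Q=0$ and
$$\det(F+a\otimes\xi)=\det F+a\cdot Q\xi,\qquad \operatorname{cof}(F+a\otimes\xi)\,\xi=Q\xi. \tag{2.3}$$

The principal symbol of (2.2) is $(\tau^2-|\xi|^2)I-\kappa\,Q\xi\otimes Q\xi$. Shear waves have frequency $|\xi|$, and pressure waves have frequency
$$\lambda=(|\xi|^2+\kappa|Q\xi|^2)^{1/2}.$$
As a system for $(v,F)$, (2.2) is symmetric hyperbolic with symmetrizer $\operatorname{diag}(I,I+\kappa Q\otimes Q)$. We use the classical theory of such systems [15, Chapter 2]. Smooth solutions exist locally and propagate at finite speed. They continue as long as they stay in a compact set of admissible states and their first derivatives stay bounded.

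Let $\Gamma$ be a smooth compact connected hypersurface, with interior $\Omega^-$ and exterior $\Omega^+$. The **data** $(y_0,v_0,S_0)$ are smooth on each of $\overline{\Omega^\pm}$, with $\det\nabla y_0>0$. We assume that $y_0$ is continuous and that $(\nabla y_0,v_0,S_0)$ is constant outside a ball. Near $\Gamma$ we write
$$X=\omega+r\,n(\omega),\qquad \omega\in\Gamma,\qquad z=r/t,$$
where $n$ is the outward unit normal.

### 2.2 Characteristic Discontinuities

Let $y$ be continuous and piecewise smooth across $r=\varphi(t,\omega)$, and put $\xi=\nabla(r-\varphi)$. Brackets denote jumps. By (2.3), $N:=Q\xi$ is continuous and $J=N\cdot\partial_ry$. The jump condition for (2.2) is
$$(\varphi_t^2-|\xi|^2)[\partial_ry]=-[p]\,N. \tag{2.4}$$
We meet three kinds of solutions of (2.4):

- a *thermoelastic contact discontinuity*: $\varphi=0$ and $[\Sigma n]=0$;
- a *shear front*: $\varphi=\pm t$ and $[J]=0$;
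- if $p_{JJ}\equiv0$, a *longitudinal front*: $\varphi_t=\pm\lambda$ and $[\partial_ry]\parallel N$.

Each conserves energy with $S=S_0$. At the contact, $[v\cdot\Sigma n]=0$. In the other two cases, $e$ is a quadratic polynomial on the segment joining the two values of $F$. Hence $[e]=\frac12(\Sigma^++\Sigma^-):[F]$, and the energy condition follows from (2.4).

### 2.3 The Planar Riemann Problems

Fix $\omega\in\Gamma$. Let $v_\pm,B_\pm,J_\pm,S_\pm$ be the traces of $v_0,\partial_ry_0,J,S_0$, and let $N=Qn$. Freezing the tangential derivatives of $y_0$ gives
$$\partial_tB=\partial_rv,\qquad \partial_tv=\partial_r(B-pN),\qquad J=N\cdot B.$$

The components orthogonal to $N$ solve the linear wave equation. They jump at $z=\pm1$, and in between they equal
$$v_*^\perp=\tfrac12(v_++v_-+B_+-B_-)^\perp,\qquad B_*^\perp=\tfrac12(B_++B_-+v_+-v_-)^\perp .$$

The pair $(N\cdot v,J)$ solves a $p$-system with speeds
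$$c_\pm(J)=\big(1+|N|^2\kappa(J,S_\pm)\big)^{1/2}>1.$$
In the absence of shocks, the values $J_*^\pm$ next to the contact satisfy
$$\int_{J_+}^{J_*^+}c_++\int_{J_-}^{J_*^-}c_-=N\cdot(v_+-v_-),\qquad J_*^+-J_*^-=|N|^2(p_*^+-p_*^-), \tag{2.5}$$
where $p_*^\pm=p(J_*^\pm,S_\pm)$. By monotonicity, (2.5) has at most one solution. By the implicit function theorem, it depends smoothly on the traces. Let $F_*^\pm$ be the deformation gradients next to the contact.

## 3 Main Theorem and Perturbation Problem

### 3.1 Main Theorem

We make two assumptions.

**(H1)** System (2.5) has a positive solution at every $\omega$. For each sign, one of the following holds for all $\omega\in\Gamma$:

- **(R)** $p_{JJ}(\cdot,S_\pm)\neq0$ on the closed interval between $J_\pm$ and $J_*^\pm$, and $c_\pm(J_*^\pm)\le c_\pm(J_\pm)$;
- **(L)** $p_{JJ}\equiv0$;
- **(O)** $J_*^\pm=J_\pm$.

Thus the pressure wave is a rarefaction, is linearly degenerate, or has zero initial strength.

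**(H2)** At every $\omega$,
$$|p_*^+-p_*^-|<2\quad(d=2),\qquad |p_*^+-p_*^-|\,\max_\pm|F_*^\pm|<\sqrt3\quad(d=3).$$

**Theorem 3.1.** *Assume (H1) and (H2). There exist $T>0$, smooth functions*
$$\psi_0^-\le\psi_1^-<-1,\qquad 1<\psi_1^+\le\psi_0^+\qquad\text{on }[0,T]\times\Gamma,$$
*and a Lipschitz motion $y$ on $[0,T]\times\mathbb R^d$, such that $(y,S_0)$ is a weak solution of (2.1) with the given data and has the following properties.*

1. *The surfaces $\mathcal C_i^\pm=\{z=\psi_i^\pm\}$ are characteristic for the pressure waves. The motion is smooth up to the boundary ahead of $\mathcal C_0^\pm$, and in each of the four sectors into which $r=0$ and $r=\pm t$ divide the region between $\mathcal C_1^-$ and $\mathcal C_1^+$.*
2. *The surface $r=0$ is a thermoelastic contact discontinuity and $r=\pm t$ are shear fronts, possibly of zero strength.*
3. *In case (R), $y=y_0(\omega)+tY$ between $\mathcal C_1^\pm$ and $\mathcal C_0^\pm$, with $Y$ smooth in $(t,z,\omega)$. In cases (L) and (O), $\mathcal C_1^\pm=\mathcal C_0^\pm$. Except in case (L), $y$ is $C^1$ across these surfaces for $t>0$.*
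4. *At $t=0$, $\psi_0^\pm=\pm c_\pm(J_\pm)$ and $\psi_1^\pm=\pm c_\pm(J_*^\pm)$. As $t\to0$ at fixed $(z,\omega)$ off the fronts, $(v,\partial_ry)$ tends to the planar solution of §2.3.*

*If the inequality in (R) is strict whenever (R) is used, then any two solutions with these properties coincide for small $t$.*

The hypotheses hold in each of the following situations.

- **All small jumps, for quadratic $h$.** If $h$ is quadratic in $J$, then (L) holds. The other conditions hold whenever the traces lie in a given compact set of states and their jumps are small enough.
- **Vortex-sheet data.** Suppose that $\nabla y_0$ and $S_0$ are continuous and $N\cdot[v_0]=0$, so that the velocity jump is tangent to $y_0(\Gamma)$. Then (O) holds and $p_*^+=p_*^-$, for every $h$ and every size of $[v_0]$.
- **An open set of data.** The strict form of (R), together with (H2), is stable under small perturbations of the traces. If $p_{JJ}>0$, it holds when $\nabla y_0,S_0$ are continuous and $N\cdot[v_0]$ is small and positive.
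- **Perturbations of the contacts in [2].** The stability condition of [2, Theorem 3.1] implies $|[p]|\,|F^\pm|^{d-2}<1$, and hence (H2). Case (O) holds if the data satisfy the jump conditions of a contact. For $p_{JJ}\ne0$, perturbations that violate these conditions are covered when they produce rarefactions.

We do not claim that (H2) is sharp.

### 3.2 Perturbation Problem

A function is *piecewise smooth* if it is smooth in $(t,z,\omega)$ up to $t=0$ and up to both sides of the fronts $z=-1,0,1$. It is *flat* if all its one-sided derivatives vanish at $t=0$. A bar denotes a quantity computed from a background motion $\bar y$.

**Proposition 3.2.** *Let $\psi^-<-1$ and $\psi^+>1$ be smooth, and let $\mathcal D=\{\psi^-\le z\le\psi^+\}$. Near $\mathcal D$, let $S_0$ be smooth on each side of $\Gamma$, and let $\bar y=y_0(\omega)+t\bar Y$ with $\bar Y$ continuous and piecewise smooth and $\bar J>0$. Assume that:*

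*(a) $\bar p$ is continuous across $z=\pm1$;*

*(b) the limits of $\bar p$ and $\bar F$ at $t=0$, $z=0^\pm$ satisfy (H2);*

*(c) $\pm\partial_t(t\psi^\pm)\ge\bar\lambda$ on $z=\psi^\pm$, with $\xi=\nabla(r-t\psi^\pm)$.*

*Let $f$ be piecewise smooth, flat, and zero outside $\mathcal D$. Then, for some $T>0$, there is a continuous, piecewise smooth, flat function $u$, zero outside $\mathcal D$, such that*
$$\mathcal P(\bar y+u)=\mathcal P(\bar y)+f$$
*in the sense of distributions for $0<t<T$.*

## 4 Regularization and Reformulation

### 4.1 Regularized Problem

With $F=\nabla(\bar y+u)$, the equation of Proposition 3.2 reads
$$\partial_t^2u-\Delta u+\operatorname{div}\big(qQ+\bar p(Q-\bar Q)\big)=f,\qquad q=\mathcal G(t,z,\omega,J-\bar J), \tag{4.1}$$
where $\mathcal G(\cdot,j)=p(\bar J+j,S_0)-\bar p$ for small $|j|$.

Let $\chi_0(z)$ be a cutoff equal to $1$ near $[-1,1]$ and supported strictly between $\psi^-$ and $\psi^+$. Let $\rho_\epsilon\geq0$ be a mollifier in $z$. Replace each $g\in\{\bar Y,\bar p,\mathcal G,f\}$ by
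$$\chi_0(\rho_\epsilon*g)+(1-\chi_0)g.$$
Also multiply $f$ by $\theta(t/\epsilon)$, where $\theta$ is smooth, $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$.

We keep the same notation. The quantities $\bar F,\bar J,\bar Q$ are recomputed from the new $\bar Y$, and $\kappa$ now denotes $-\partial_j\mathcal G$. We still have $\mathcal G(\cdot,0)=0$, and $\kappa$ is bounded below by a positive constant.

The regularized equation has smooth coefficients and a principal part of the same form as (2.2). After extending the coefficients away from $\mathcal D$, it has a local smooth solution with $u=0$ for $t\le\epsilon$. Outside $\mathcal D$, this solution satisfies a homogeneous linear system with the principal part of the background. By (c) and the energy inequality, $u=0$ there.

### 4.2 Notations

Set
$$\beta=\frac{2z}{1+z^2},\qquad \sigma=\frac{1-z^2}{1+z^2},\qquad L=\partial_t+\beta\,\partial_r,$$
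so that $\beta^2+\sigma^2=1$ and $\beta-z=z\sigma$. In the coordinates $(t,z,\omega)$, define
$$Z_0=t\partial_t\big|_{z,\omega},\qquad Z_1=z\sigma\,\partial_z,\qquad Z_j=tV_j\quad(2\le j\le K),$$
where the $V_j$ are smooth fields spanning the tangent spaces of $\Gamma$. These fields are tangent to the three fronts, and $tL=Z_0+Z_1$. Their commutators are smooth combinations of the $Z_j$. Moreover, $\partial_z$ commutes with all of them except $Z_1$, and $[\partial_z,Z_1]=(z\sigma)'\partial_z$.

At fixed $t$, with $Z^\alpha$ ranging over products of these fields, put
$$\|g\|_m=\sum_{|\alpha|\le m}\|Z^\alpha g\|_{L^2(dz\,d\omega)},\qquad |g|_m=\sum_{|\alpha|\le m}\|Z^\alpha g\|_{L^\infty}.$$
We write $O(t^\infty)$ for a bound $C_\nu t^\nu$ valid for every $\nu$. All constants are independent of $\epsilon$ unless we say otherwise.

A function of $(t,z,\omega)$ and of further arguments is *admissible* if its derivatives of all orders with respect to the $Z_j$ and those arguments are bounded uniformly in $\epsilon$. It is *regular* if its $z$-derivative is admissible too.

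The identity
$$x\partial_x(\rho_\epsilon*g)=\rho_\epsilon*(x\partial_xg)+((x\rho)')_\epsilon*g,$$
applied at each front, has the following consequences:

- $\bar F$, $\bar p$ and $\mathcal G$ are admissible, and $|f|_k=O(t^\infty)$ for all $k$;
- the tangential part of $\bar F$ is regular;
- by (a), $\bar p$ is regular away from $z=0$.

Our unknowns are
$$U=u/t,\qquad b=\partial_ru,\qquad w=(a,H,G,q),$$
where
$$a=Lu,\qquad H=\sigma b,\qquad G=\nabla u\,(I-n\otimes n).$$
Define
$$E_m=\|w\|_m^2+\|b\|_{m-1}^2+\|U\|_0^2,\qquad \mu_k=|w|_k+|b|_k .$$
Since $\sigma(\pm1)=0$, the energy $E_m$ does not control $\|b\|_m$.

We have
$$b=\partial_zU,\qquad zH=Z_1U,\qquad tLU=a-U,\qquad tLb=\partial_za-\beta'b. \tag{4.2}$$
Also, $G$ and $(Z_jU)_{j\ge2}$ are smooth linear combinations of each other. Hence
$$\|U\|_{m+1}^2\lesssim E_m,\qquad |\partial_zG|_k\lesssim\mu_{k+1}. \tag{4.3}$$

### 4.3 Two Symmetric Systems

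Cover $\Gamma$ by finitely many open sets, each carrying a positively oriented orthonormal frame $(n,\tau_2,\dots,\tau_d)$. Extend the frames independently of $r$. The products of these sets with $\{|z|<2\delta\}$ are the *inner patches*. Their products with $\{|z|>\delta\}$ are the *outer patches*.

**Lemma 4.1.** *There are $\delta,\eta>0$ such that the following holds when $T,\epsilon$ are small and $\mu_0\le\eta$. On each patch there is an unknown $W=(W^I,W^{II})$ satisfying*
$$\sum_{j=0}^K\mathcal A_jZ_jW+\binom{\mathcal B\,\partial_zW^I}{0}=\mathcal KW+\binom{\mathcal Mb+(tf,0)}{0}, \tag{4.4}$$
*with these properties.*

1. *$\mathcal A_j$ and $\mathcal B$ are symmetric, $\mathcal A_0$ is uniformly positive, and $\mathcal B$ is uniformly invertible.*
2. *$\mathcal K$ is an admissible function of $W$, while $\mathcal B$ and $\mathcal M$ are regular functions of $G$.*
3. *$\mathcal A_j=\mathcal A_j^0+\mathcal A_j^1[b]$. Here $\mathcal A_j^0$ is an admissible function of $W$. The matrix $\mathcal A_j^1[b]$ is linear in $b$, is a regular function of $G$, and has only an $(I,I)$ block.*
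4. *On outer patches, $W=w$ and $W^I=(a,q)$.*
5. *On inner patches, $\mathcal M=0$, $\mathcal A_j^1=0$, and $W^I$ contains $\partial_tu$. Each of $W$, $w$, $(W^I,G)$ is an admissible function of each of the others, vanishing at the origin.*

*Proof.* Write $D_j=\tau_j\cdot\nabla$, $G_j=D_ju$ and $Q_j=Q\tau_j$ for $j\ge2$. Let $Q_1=N=Qn$, and define the columns $F_j$ in the same way. Then $N$ depends only on $F_2,\dots,F_d$, and $Q_j$ is linear in $F_1=\bar F_1+b$ for $j\ge2$.

*Outer patches.* Substituting $\partial_t=L-\beta\partial_r$ and using (4.2), we find
$$\partial_t^2u-\Delta u=La-2\beta\partial_ra-\sigma\partial_rH-\sum_{j\ge2}D_jG_j+t^{-1}\mathrm c\,b+\mathrm c\,G,$$
where each $\mathrm c$ is smooth in $(t,z,\omega)$. We insert this into (4.1), and apply $tL$ to $H$, to $G_j$, and to the relation $q=\mathcal G(\cdot,J-\bar J)$. The result is
$$\begin{aligned}
tLa-2\beta\partial_za-\sigma\partial_zH-\sum_{j\ge2} tD_jG_j+N\partial_zq+\sum_{j\ge2} Q_j\,tD_jq&=tf+R_1,\\
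tLH-\sigma\partial_za&=(z\sigma'-\beta')H,\\
tLG_j-tD_ja&=t\beta[\partial_r,D_j]u,\\
\kappa^{-1}tLq+N\cdot\partial_za+\sum_{j\ge2} Q_j\cdot tD_ja&=R_2,
\end{aligned}$$
where
$$\begin{aligned}
R_1&=-\mathrm c\,b-t\mathrm c\,G-t(Q-\bar Q)\nabla\bar p,\\
R_2&=\beta'N\cdot b-\sum_{j\ge2}Q_j\cdot t\beta[\partial_r,D_j]u-\sum_{j\ge1}(Q_j-\bar Q_j)\cdot tL\bar F_j+\kappa^{-1}tL\mathcal G .
\end{aligned}$$
Here $[\partial_r,D_j]u$ is linear in $G$. By inverting $j\mapsto\mathcal G$, we regard $\kappa$ and $tL\mathcal G$ as functions of $q$. The latter vanishes at $q=0$.

The left side is symmetric. Since $\sigma\partial_z=z^{-1}Z_1$, the only normal derivatives that are not conormal have the matrix
$$\mathcal B=\begin{pmatrix}-2\beta I&N\\ N^{\mathsf T}&0\end{pmatrix}.$$
It is invertible because $\beta\neq0$ and $N\ne0$.

On the left, $b$ occurs only through $Q_j$, $j\geq 2$, in the $(a,q)$ block. The terms $R_1,R_2$ are affine in $b$ and vanish at $(w,b)=0$. Their $b$-coefficients involve only smooth functions, $G$, and the regular quantities $\bar F_j$, $tL\bar F_j$, $tD_j\bar p$ with $j\ge2$. This gives the stated structure.

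*Inner patches.* Let $\pi(\omega)$ be the average of the two limits of the original $\bar p$ at $t=0$, $z=0$. Set
$$\Theta=\nabla u-qQ-(\bar p-\pi)(Q-\bar Q).$$
This is an admissible function of $\nabla u$ that vanishes at $0$. Its derivative is the symmetric map
$$\mathbb H=I+\kappa\,Q\otimes Q-(\bar p+q-\pi)D^2\!\det(F).$$

The norm of $D^2\det(F)$ is $1$ for $d=2$. For $d=3$ it is at most $2|F|/\sqrt3$, because $|\operatorname{cof}A|\le|A|^2/\sqrt3$. Up to small errors, $(\bar p,\bar F)$ is a convex combination of its two limits in (b). So (b) makes $\mathbb H$ uniformly positive. Consequently $\nabla u\mapsto\Theta$ is invertible near $0$, and so is $b\mapsto\Theta n$ at fixed $G$.

With $u_t=\partial_tu$, equation (4.1) gives
$$\partial_tu_t-\operatorname{div}\Theta=f-(Q-\bar Q)\nabla\pi,\qquad \mathbb H^{-1}\partial_t\Theta-\nabla u_t=\mathbb H^{-1}\Theta_t .$$
Here $\Theta_t$ is the explicit time derivative of the function $\Theta$ at fixed $X$ and $\nabla u$. Multiply by $t$ and use $t\partial_t=Z_0-\sigma^{-1}Z_1$. We obtain (4.4) with
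$$W^I=(u_t,\Theta n),\qquad W^{II}=(\Theta\tau_j)_{j\ge2},\qquad \mathcal B=-\begin{pmatrix}0&I\\I&0\end{pmatrix}.\qquad\square$$

## 5 Estimate of the Normal Derivatives

In Sections 5 and 6 we fix $m\ge20$ and assume that, on an interval $[0,t_1]$ of existence,
$$\mu_0\le\eta,\qquad \mu_{\lfloor m/2\rfloor+2}\le\Lambda. \tag{5.1}$$
Constants may depend on $m$ and $\Lambda$, but not on $t_1$. Put $\mathcal E_m=E_m^{1/2}+\|f\|_m$.

When at most $m$ fields act on a product or composition, at most one factor receives more than $m/2$ of them. We bound that factor in $L^2$ and the others by (5.1). In particular, $\|W\|_m$ and $\|w\|_m$ are equivalent on each patch.

**Lemma 5.1.** *We have*
$$\|\partial_zW^I\|_{m-1}+\|\partial_za\|_{m-1}\lesssim\mathcal E_m,\qquad |\partial_zW^I|_{\lfloor m/2\rfloor+1}\lesssim1, \tag{5.2}$$
$$\|b(t)\|_{m-1}^2+\|U(t)\|_m^2\lesssim\int_0^t\mathcal E_m^2\,\frac{dt'}{t'}. \tag{5.3}$$

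*Proof.* Solving (4.4) expresses $\partial_zW^I$ as an admissible function of $(W,ZW,b,f)$ that vanishes at the origin and is affine in $b$. This proves the bounds on $\partial_zW^I$, and hence on $\partial_za$ on outer patches.

On inner patches, $a=u_t+\beta b$. There $b=H/\sigma$, and $\beta\partial_z$ is a smooth multiple of $Z_1$. So (5.2) holds there too.

For the transport operator $tL$,
$$t\frac{d}{dt}\sum_{|\alpha|\le k}\|Z^\alpha g\|_0^2\lesssim\|g\|_k^2+\|tLg\|_k^2.$$
Applying this to the last two equations in (4.2) gives (5.3). $\square$

**Lemma 5.2.** *If $E_m=O(t^\infty)$, then $\mu_{m-5}=O(t^\infty)$.*

*Proof.* Sobolev's inequality in $z$ and on $\Gamma$ gives
$$|g|_k\lesssim t^{-2}\big(\|g\|_{k+2}+\|\partial_zg\|_{k+2}\big).$$
Thus $|U|_{m-3}$ and $|W^I|_{m-3}$ are $O(t^\infty)$. By (4.2), so is $|(a,zH,G)|_{m-4}$. Parts 4 and 5 of Lemma 4.1 then give $|w|_{m-4}=O(t^\infty)$.

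On outer patches, $\partial_za$ is affine in $b$. On inner patches, $b=H/\sigma$. Hence, using (4.2) and a partition of unity,
$$tLb=\mathrm c_1b+\mathrm c_2, \tag{5.4}$$
where $\mathrm c_1,\mathrm c_2$ are admissible functions of $(w,Zw,f)$ and $\mathrm c_2$ vanishes at the origin. Apply $Z^\alpha$ with $|\alpha|\le m-5$ and integrate along the flow of $tL$. We obtain
$$|b(t)|_{m-5}\lesssim\int_0^t(t/t')^C\,|\mathrm c_2(t')|_{m-5}\,\frac{dt'}{t'}=O(t^\infty).\qquad\square$$

## 6 Estimate of the Conormal Derivatives

**Proposition 6.1.** *Under (5.1),*
$$E_m(t)\lesssim\|f(t)\|_m^2+\int_0^t\big(E_m+\|f\|_m^2\big)\frac{dt'}{t'}. \tag{6.1}$$
*Consequently $E_m=O(t^\infty)$.*

*Proof.* Take cutoffs $\chi(z,\omega)$ subordinate to the patches, with $\sum\chi^2=1$. Let $\dot W=Z^\alpha W$ with $|\alpha|\le m$.

**Step 1: commutation.** Applying $Z^\alpha$ to (4.4) gives
$$\sum_j\mathcal A_jZ_j\dot W+\binom{\mathcal B\partial_z\dot W^I}{0}=R+\binom{\mathcal M^\sharp Z^\alpha b}{0},\qquad \|R\|_0\lesssim\mathcal E_m. \tag{6.2}$$
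The last term is needed only on outer patches and only for $|\alpha|=m$. Its coefficient is defined by
$$\mathcal M^\sharp b'=\mathcal Mb'-\sum_j\mathcal A_j^1[b']\,Z_jW^I .$$
Indeed, this term collects all occurrences of $m$ derivatives of $b$. Every other commutator contains at most $m$ fields on $W$, and at most $m-1$ fields on $b$ or $\partial_zW^I$. These are controlled by $E_m$ and (5.2).

By Lemma 4.1, (4.3) and (5.2), the following quantities are bounded:
$$Z\mathcal A_j,\qquad \partial_z\mathcal B,\qquad \mathcal M^\sharp,\qquad Z\mathcal M^\sharp,\qquad \partial_z\mathcal M^\sharp .$$
Multiplying (6.2) by $2\chi^2\dot W$ and integrating in $(z,\omega)$ therefore yields
$$t\frac{d}{dt}\int\chi^2\mathcal A_0\dot W\cdot\dot W=2\mathcal I+O(\mathcal E_m^2),\qquad \mathcal I=\int\chi^2\,\dot W^I\cdot\mathcal M^\sharp Z^\alpha b. \tag{6.3}$$

**Step 2: the term $\mathcal I$.** Since $b=\partial_zU$, we have $Z^\alpha b=\partial_zZ^\alpha U$ up to terms bounded by $\|b\|_{m-1}$. Integrating by parts in $z$ gives
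$$\mathcal I=-\int\chi^2\,\partial_z\dot W^I\cdot\mathcal M^\sharp Z^\alpha U+O(\mathcal E_m^2).$$

Write $Z^\alpha=Z_iZ^{\alpha'}$ and $V=Z^{\alpha'}\partial_zW^I$. By (5.2), $\|V\|_0\lesssim\mathcal E_m$, and $\partial_z\dot W^I=Z_iV$ up to terms of size $\mathcal E_m$ in $L^2$. Now integrate $Z_i$ by parts. The resulting integrals contain $V$ and at most $m+1$ fields on $U$. By (4.3), they are $O(\mathcal E_m^2)$. Thus
$$\mathcal I=-t\frac{d\mathcal J}{dt}+O(\mathcal E_m^2),$$
where $\mathcal J=0$ if $i\neq0$, and
$$\mathcal J=\int\chi^2\,V\cdot\mathcal M^\sharp Z^\alpha U\qquad\text{if } i=0.$$
In either case $|\mathcal J|\lesssim\mathcal E_m\|U\|_m$.

**Step 3: conclusion.** Integrate (6.3) in time and sum over $\alpha$ and the patches. Together with (5.3), this gives
$$E_m(t)\lesssim\mathcal E_m(t)\,\|U(t)\|_m+\int_0^t\mathcal E_m^2\,\frac{dt'}{t'} .$$
Young's inequality and (5.3) give (6.1).

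Finally, let $M_\nu=\sup_{t\le t_1} t^{-\nu}E_m$. This is finite on compact intervals of existence, because $u=0$ for $t\le\epsilon$. From (6.1), $M_\nu\le C_\nu+CM_\nu/\nu$. Taking $\nu\geq 2C$ completes the proof. $\square$

## 7 Proof of Proposition 3.2

**Uniform bounds.** As long as $\mu_{12}\le\eta$, Proposition 6.1 and Lemma 5.2 with $m=20$ give $\mu_{15}\le Ct$. Choose $T$ with $CT\le\eta/2$. By continuity, $\mu_{12}\le\eta/2$ on the whole interval of existence within $[0,T]$.

For $m\ge20$ we have $\lfloor(m+1)/2\rfloor+2\le m-5$. Induction on $m$ therefore gives
$$\mu_k=O(t^\infty)\qquad\text{for every }k. \tag{7.1}$$

**Continuation.** Fix $\epsilon$. To continue the solution up to $T$, we must bound its second derivatives. By (7.1), (5.2) and the equation, it suffices to bound $\partial_zb$, with a constant that may depend on $\epsilon$. We use two facts.

- (α) On inner patches, $\partial_z(W^I,G)$ is a function of $(w,Zw,f)$, and $(w,b)$ is a function of $(W^I,G)$.
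- (β) On outer patches, $\partial_zw$ is a function of $(w,Zw,b,Zb,f)$. This follows from (4.4), from $\partial_zH=z^{-1}Z_1b+\sigma'b$, and from the expression of $G$ through $Z_jU$.

These functions are smooth and vanish at the origin. By (α), $\partial_zb$ is bounded on inner patches. By (α) and (β), $\mathrm c_1$ and $\mathrm c_2$ are Lipschitz in $z$. Differentiating the linear equation (5.4) then bounds $\partial_zb$ everywhere.

**Passage to the limit.** By (4.2) and (7.1), the functions $U$ are uniformly Lipschitz in $z$. Away from the fronts, $\partial_z$ is a smooth multiple of $Z_1$, so all derivatives are bounded there. A subsequence converges as $\epsilon\to0$, with first derivatives converging boundedly almost everywhere. The limit is continuous and supported in $\mathcal D$. It satisfies (7.1) off the fronts, and it solves the original equation (4.1) in distributions.

**Piecewise smoothness.** We show by induction on $l$ that, off the fronts,
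$$|\partial_z^l(w,b)|_k=O(t^\infty)\qquad\text{for all }k.$$
The coefficients in (α), (β) and (5.4) are now piecewise smooth. Near $z=0$, the induction step follows from (α).

Near $z=\pm1$, (β) first gives the bound for $\partial_z^{l+1}w$. By (5.4), the functions $Z^\alpha\partial_z^{l+1}b$, $|\alpha|\le k$, then solve a linear transport system along $tL$, with bounded coefficients and source $O(t^\infty)$. Followed backward, each integral curve leaves the strip $0<|z\mp1|<\delta$ at a positive time. At the exit point, the required bound follows from (7.1). Gronwall's inequality completes the induction. Hence $u$ is piecewise smooth and flat. $\square$

## 8 Proof of Theorem 3.1

We describe the construction on the side $r>0$ where the two sides are independent. The other side follows by reversing $n$. The time $T$ is decreased finitely many times.

### 8.1 Outer Solutions and Characteristic Edges

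Extend the data on $\overline{\Omega^+}$ smoothly a little across $\Gamma$. The classical theory gives a smooth solution $y^+$ of (2.2). Solving the eikonal equation $\varphi_t=\lambda$ with $\varphi|_{t=0}=0$ gives $\varphi=t\psi_0^+$ and the surface $\mathcal C_0^+$.

More generally, let $y^o=y_0(\omega)+tY^o$, with $Y^o$ smooth in $(t,z,\omega)$. Let $\mathcal C=\{r=\varphi=t\psi\}$ be a smooth surface on which $\varphi_t=\lambda$ and $\mathcal P(y^o)=0$. We match a motion $y$ to $y^o$ by the conditions
$$y=y^o,\qquad \partial_r(y-y^o)=\ell N\quad\text{on }\mathcal C,\qquad\text{for some scalar }\ell(t,\omega). \tag{8.1}$$

**Lemma 8.1.** *Let $\tilde y=y_0(\omega)+t\tilde Y$, with $\tilde Y$ smooth near $\mathcal C$. Suppose that $\mathcal P(\tilde y)$ is flat and that (8.1) holds up to flat errors. Assume one of the following:*

*(i) $p_{JJ}\equiv0$;*

*(ii) $\ell=0$ and $\partial_z\tilde\kappa\ge0$ on $\mathcal C$ at $t=0$.*

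*Then there is a flat $g$, supported near $\mathcal C$, such that $y=\tilde y+g$ satisfies (8.1) and $\mathcal P(y)$ vanishes to infinite order on $\mathcal C$. In case (ii), $\ell\equiv0$. For small $t$, the derivatives of $g$ of all orders on $\mathcal C$ are uniquely determined.*

The proof is in Appendix A. In both cases, $\mathcal C$ is characteristic for $y$ and (2.4) holds on it.

### 8.2 The Rarefaction Fan

In cases (L) and (O), put $y^f=y^+$ and $\psi_1^+=\psi_0^+$. Now assume (R).

**Formal solution.** The equation $c_+(J)=z$ defines a smooth function $J(z,\omega)$ on a neighborhood $\mathcal U\subset\{z>1\}$ of
$$\{c_+(J_*^+)\le z\le c_+(J_+)\},$$
which we take to have intervals as its $z$-sections. We seek $y\sim y_0(\omega)+\sum_{k\ge1}t^kY_k(z,\omega)$ on $\mathcal U$. The first term is the planar rarefaction:
$$\partial_zY_1=B_++(J-J_+)\frac{N}{|N|^2},\qquad Y_1=v_++zB_+\ \text{ at }z=c_+(J_+).$$

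Let $\mathbb A=I+\kappa N\otimes N$. For $k\ge2$, the coefficient of $t^{k-1}$ in $t\mathcal P(y)$ is
$$z^2Y_k''-2(k-1)zY_k'+k(k-1)Y_k-(\mathbb AY_k')'$$
plus terms involving only $Y_1,\dots,Y_{k-1}$. Since $\mathbb AN=z^2N$, this operator splits into two parts:
$$-2kz\,\partial_z+k(k-1)\qquad\text{on }N\cdot Y_k,$$
$$(z^2-1)\partial_z^2-2(k-1)z\,\partial_z+k(k-1)\qquad\text{on }Y_k^\perp .$$
Both are nonsingular for $z>1$. Conditions (8.1) on $\mathcal C_0^+$, with $y^o=y^+$, prescribe $Y_k$ and $(Y_k')^\perp$ at $z=c_+(J_+)$. These are exactly the required initial values, so each $Y_k$ is uniquely determined.

**Exact solution.** Borel's lemma gives $\tilde y$ with this expansion. At $t=0$ we have $|N|^2\partial_z\tilde\kappa=2z>0$, so Lemma 8.1(ii) applies. It yields a motion $\bar y$ that matches $y^+$ to first order on $\mathcal C_0^+$. Its residual $\mathcal P(\bar y)$ is flat and vanishes to infinite order on $\mathcal C_0^+$.

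Modify $\bar y$ near the lower end of $\mathcal U$ and extend it smoothly to smaller $z$. To do this, cut off $\bar Y-Y_1$ and continue $J(z,\omega)$ as a positive function that is eventually independent of $z$. Let $\chi$ be a cutoff that vanishes where $\bar y$ was modified and equals $1$ for $z\ge z_1(\omega)$, where $z_1<c_+(J_*^+)$.

Apply Proposition 3.2 with the smooth extension of $S_0|_{\Omega^+}$ and
$$\psi^+=\psi_0^+,\qquad \psi^-=-M,\qquad f=-\chi\,\mathcal P(\bar y)\ \text{ in }\mathcal D.$$
Conditions (a) and (b) are trivial. Condition (c) holds if $M$ is large and $T$ is small. We obtain $y^f=\bar y+u$, which solves (2.2) for $z_1\le z\le\psi_0^+$ and matches $y^+$ to first order on $\mathcal C_0^+$.

**Inner edge.** The eikonal equation of $y^f$ for a surface $r=t\psi$ has the form
$$\psi+t\psi_t=\lambda(t,\psi,\omega,t\nabla_\omega\psi),\qquad \lambda(0,z,\omega,0)=z.$$
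Dividing by $t$ gives a Hamilton–Jacobi equation $\psi_t=\mathcal H(t,\psi,\omega,\nabla_\omega\psi)$ with smooth $\mathcal H$. Let $\psi_1^+$ be its solution with initial value $c_+(J_*^+)$. The function $\psi_0^+$ solves the same equation. Their difference solves a homogeneous linear transport equation, so $\psi_1^+\le\psi_0^+$.

### 8.3 The Four Inner Sectors

The traces of $y^f$ and $\partial_ry^f$ on $\mathcal C_1^\pm$ are smooth in $(t,\omega)$. In each inner sector we seek a Taylor series in $(t,r)$, with coefficients smooth on $\Gamma$. It must satisfy (2.2) and the following conditions:

- (8.1) on $\mathcal C_1^\pm$, with $y^o=y^f$;
- $[y]=0$ and $[J]=0$ on $r=\pm t$;
- $[y]=0$ and $[\Sigma n]=0$ on $r=0$.

The terms of degree at most one are given by §2.3.

For $k\ge2$, the homogeneous part $P$ of degree $k$ solves a linear system with known right side. Its interior equation is
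$$\partial_t^2P-\mathbb A_\pm\partial_r^2P=\text{known},\qquad \mathbb A_\pm=I+\kappa(J_*^\pm,S_\pm)N\otimes N.$$
This leaves $8d$ free constants. The conditions on the five surfaces number $2(2d-1)+2(d+1)+2d=8d$. It therefore suffices to show that the homogeneous system has only the zero solution. Write $c_\pm$ for $c_\pm(J_*^\pm)$.

*Component along $N$.* It solves the wave equation with speed $c_\pm$ and is $C^1$ across the noncharacteristic lines $r=\pm t$. It vanishes on $r=\pm c_\pm t$. So it equals $\alpha_\pm(t\mp r/c_\pm)^k$ for $\pm r>0$. The conditions at $r=0$ are $\alpha_+=\alpha_-$ and $-c_+\alpha_+=c_-\alpha_-$. Hence $\alpha_\pm=0$.

*Components orthogonal to $N$.* They solve the wave equation with speed $1$ and have zero Cauchy data on $r=\pm c_\pm t$. So they vanish for $|r|>t$. By continuity, they equal $\alpha_\pm(t\mp r)^k$ for $0<\pm r<t$. The conditions at $r=0$ again give $\alpha_\pm=0$.

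Thus the series exists and is unique. Borel's lemma gives a smooth function in each sector that satisfies all the conditions up to flat errors. We make three flat corrections.

1. Near $\mathcal C_1^\pm$ we apply Lemma 8.1. In case (L), alternative (i) holds. In cases (R) and (O), $\ell=0$ and $\partial_z\tilde\kappa=0$ at $t=0$, so (ii) holds.
2. Near $r=\pm t$ we correct the trace and the normal derivative on one side, so that $[y]=0$ and $[J]=0$. This is possible because $J=N\cdot\partial_ry$.
3. Near $r=0$ we do the same to obtain $[y]=0$ and $[\Sigma n]=0$. This is possible because $\partial_ry\mapsto\Sigma n$ has the invertible derivative $\mathbb A_\pm$.

Call the result $\bar y$. It satisfies (2.4) on the three fronts, so the distribution $\mathcal P(\bar y)$ is a piecewise smooth function. This function is flat and vanishes to infinite order on $\mathcal C_1^\pm$.

Apply Proposition 3.2 with $\psi^\pm=\psi_1^\pm$ and $f=-\mathcal P(\bar y)$ in $\mathcal D$. Condition (a) holds by construction, (b) is (H2), and (c) holds with equality. We obtain an exact solution $\bar y+u$ between $\mathcal C_1^-$ and $\mathcal C_1^+$. It still satisfies (8.1), because $u$ vanishes to infinite order on these surfaces.

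Join this solution to the fans $y^f$ and the outer solutions $y^\pm$. The resulting motion satisfies (2.2) in distributions and has properties 1–4. By §2.2 it conserves energy, so it solves (2.1).

### 8.4 Uniqueness

Let $y'$ be another solution with properties 1–4. The classical energy inequality ahead of a characteristic surface gives $y'=y^\pm$ in the outer regions of $y'$. Uniqueness for the eikonal equation then shows that the surfaces $\mathcal C_0^\pm$ agree.

In a fan of positive width, the expansion of $y'$ solves the recursion of §8.2. Hence $y'-y^f$ is flat, and it has zero Cauchy data on $\mathcal C_0^\pm$. It solves a linear system with the principal part of $y'$ and first-order coefficients $O(1/t)$. The energy flux through the inner edge of $y'$ has the favorable sign, because this edge is characteristic. The energy $\mathsf e$ of the difference therefore satisfies $t\mathsf e'\le C\mathsf e$. Since $\mathsf e$ is flat, it vanishes. So the fans and the surfaces $\mathcal C_1^\pm$ agree.

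In the inner sectors, $u=y'-y$ is flat by §8.3. By Lemma 8.1, it vanishes to infinite order on $\mathcal C_1^\pm$, and we extend it by zero. It solves (4.1) with $\bar y=y$ and $f=0$, and it satisfies (5.1) for small $t$.

Sections 5 and 6 apply to $u$ without regularization. Indeed, $Z_1$ vanishes on the fronts. The integrations by parts in $z$ involve only $Z^\alpha W^I$, $Z^\alpha U$, $\mathcal B$ and $\mathcal M^\sharp$, and these are continuous across the fronts by the jump conditions. Thus (6.1) holds with $f=0$. Since $E_m$ is flat, it vanishes. This completes the proof of Theorem 3.1. $\square$

## Appendix A Proof of Lemma 8.1

Use the coordinates $(t,\phi,\omega)$ with $\phi=r-\varphi$. Then
$$\mathcal P(y)=\mathbb M\,\partial_\phi^2y-2\varphi_t\,\partial_t\partial_\phi y+\partial_t^2y+\mathcal R,\qquad \mathbb M=(\varphi_t^2-|\xi|^2)I-\kappa N\otimes N. \tag{A.1}$$
Here $\mathcal R$ is smooth in $(t,\phi,\omega,\partial_\phi y,\nabla_\omega y)$ and affine in $\nabla_\omega\partial_\phi y$ and $\nabla_\omega^2y$. After a flat correction, we may assume that (8.1) holds exactly.

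**Step 1: order zero.** On $\mathcal C$ we have $J=J^o+\ell|N|^2$ and $\varphi_t^2=|\xi|^2+\kappa(J^o)|N|^2$. Subtracting $\mathcal P(y^o)=0$ from (A.1) gives
$$-\frac{N\cdot\mathcal P(y)}{|N|^2}=2\varphi_t\big(\partial_t\ell+V\cdot\nabla_\omega\ell+\mathrm c\,\ell\big)+\big(\kappa(J)-\kappa(J^o)\big)N\cdot\partial_\phi^2y, \tag{A.2}$$
where $V$ and $\mathrm c$ are smooth in $(t,\omega,\ell)$. The left side is flat.

In case (i), the last term vanishes. Solve $\partial_t\ell+V\cdot\nabla_\omega\ell+\mathrm c\,\ell=0$ by characteristics, with the same initial value. The new $\ell$ has the same Taylor series in $t$ as the old one, so this is a flat correction.

In case (ii), suppose that $\ell_kt^k$, $k\ge1$, is the first nonzero Taylor term of $\ell$. Then (A.2) gives
$$(k+\gamma)\ell_k=0,\qquad \gamma=\frac{|N|^2\partial_z\tilde\kappa}{2\psi}\Big|_{t=0}\ge0,$$
which is impossible. So $\ell$ is flat, and a flat correction makes it zero.

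In both cases we now have, on $\mathcal C$,
$$N\cdot\mathcal P(y)=0,\qquad \mathbb M=\kappa\,(|N|^2I-N\otimes N).$$
The matrix $\mathbb M$ has kernel $\mathbb RN$ and is invertible on $N^\perp$. Adding $\phi^2a_0$, with a suitable flat $a_0\perp N$, makes $\mathcal P(y)=0$ on $\mathcal C$.

**Step 2: higher orders.** Suppose that $\mathcal P(y)=\phi^kg_k+O(\phi^{k+1})$, with $k\ge1$ and $g_k$ flat. Add
$$\phi^{k+1}\ell_kN+\phi^{k+2}a_k$$
to $y$, where $\ell_k$ and $a_k\perp N$ are functions of $(t,\omega)$, and $N$ is evaluated on $\mathcal C$. Since $\mathbb MN=0$, no term of order $\phi^{k-1}$ appears.

By (A.1), the component along $N$ of the coefficient of $\phi^k$ vanishes exactly when
$$t\partial_t\ell_k+tV\cdot\nabla_\omega\ell_k=\mathrm c_1\ell_k+\mathrm c_2\ell_k^2+g. \tag{A.3}$$
Here $V,\mathrm c_1,\mathrm c_2$ are smooth in $(t,\omega)$, because $t\partial_\phi^2y$ is smooth on $\mathcal C$. The function $g$ is a smooth multiple of $N\cdot g_k$, and so is flat. For $k\ge2$, $\mathrm c_2=0$.

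Along the integral curves of $\partial_t+V$, equation (A.3) becomes
$$\ell_k=\int_0^t(\mathrm c_1\ell_k+\mathrm c_2\ell_k^2+g)\,\frac{dt'}{t'}.$$
For large $\nu$, this is a contraction in the norm $\sup t^{-\nu}|\ell_k|$. The time has to be decreased only when $k=1$. The derivatives of $\ell_k$ satisfy linear equations of the same type. Hence (A.3) has a unique flat solution.

The remaining part of the coefficient of $\phi^k$ is orthogonal to $N$. It is cancelled by $(k+2)(k+1)\mathbb Ma_k$ for a unique flat $a_k$.

**Step 3: summation and uniqueness.** Borel's lemma in the variable $z-\psi$, with coefficients in the space of flat functions of $(t,\omega)$, sums these corrections to a flat function $g$ with the required properties.

Consider two such corrections. By Step 1 they have the same $\ell$, so their difference is $O(\phi^2)$. Suppose that it is $\phi^{k+1}d_k+O(\phi^{k+2})$ with $k\ge1$. The coefficient of $\phi^{k-1}$ in the equation gives $\mathbb Md_k=0$, so $d_k=\ell_kN$. The coefficient of $\phi^k$ shows that $\ell_k$ is a flat solution of (A.3) with $g=0$. Hence $d_k=0$, and induction completes the proof. $\square$

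## References

1. Alinhac, S.: Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels. *Commun. Partial Differ. Equ.* **14**, 173–230 (1989).
2. Chen, G.-Q., Secchi, P., Wang, T.: Stability of multidimensional thermoelastic contact discontinuities. *Arch. Ration. Mech. Anal.* **237** (2020). arXiv:1912.13343.
3. Chen, R.M., Hu, J., Wang, D.: Linear stability of compressible vortex sheets in two-dimensional elastodynamics. *Adv. Math.* **311**, 18–60 (2017).
4. Chen, R.M., Huang, F., Wang, D., Yuan, D.: Nonlinear stability of compressible vortex sheets in three-dimensional elastodynamics. arXiv:2503.16758.
5. Chen, S., Li, D.: Cauchy problem with general discontinuous initial data along a smooth curve for 2-d Euler system. *J. Differ. Equ.* **257** (2014). See also: Generalized Riemann problem for Euler system. *Sci. China Math.* **60**, 581–592 (2017).
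6. Corli, A., Guès, O.: Stratified solutions for systems of conservation laws. *Trans. Amer. Math. Soc.* **353** (2001).
7. Coulombel, J.-F., Secchi, P.: Nonlinear compressible vortex sheets in two space dimensions. *Ann. Sci. Éc. Norm. Supér.* **41**, 85–139 (2008).
8. Dafermos, C.M.: *Hyperbolic Conservation Laws in Continuum Physics*, 4th edition. Springer (2016).
9. Guès, O.: Problème mixte hyperbolique quasi-linéaire caractéristique. *Commun. Partial Differ. Equ.* **15**, 595–645 (1990).
10. Harabetian, E.: A convergent series expansion for hyperbolic systems of conservation laws. *Trans. Amer. Math. Soc.* **294**, 383–424 (1986).
11. Jia, J., Luo, T.: Multi-dimensional structural stability of mixed Riemann configurations containing centered rarefaction waves and surfaces of discontinuities of gas dynamics. arXiv:2603.14696.
12. Li, D.: Compatibility of jump Cauchy data for non-isentropic Euler equations. *J. Math. Anal. Appl.* (2015).
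13. Luo, T.-W., Yu, P.: On the stability of multi-dimensional rarefaction waves II: existence of solutions and applications to Riemann problem. arXiv:2305.06308.
14. Majda, A.: The existence of multi-dimensional shock fronts. *Mem. Amer. Math. Soc.* **43**, no. 281 (1983).
15. Majda, A.: *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*. Springer (1984).
16. Métivier, G.: Interaction de deux chocs pour un système de deux lois de conservation, en dimension deux d'espace. *Trans. Amer. Math. Soc.* **296**, 431–479 (1986).
17. Morando, A., Trakhinin, Y., Trebeschi, P.: Structural stability of shock waves in 2D compressible elastodynamics. arXiv:1903.08245.
18. Plaza, R.G., Vallejo, F.: Stability of classical shock fronts for compressible hyperelastic materials of Hadamard type. arXiv:2011.06140.
19. Rendall, A.D.: Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations. *Proc. Roy. Soc. London A* **427**, 221–239 (1990).
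20. Secchi, P.: Well-posedness of characteristic symmetric hyperbolic systems. *Arch. Ration. Mech. Anal.* **134**, 155–197 (1996).
21. Shafeev, A., Trakhinin, Y.: Three-dimensional structural stability of shock waves in elastodynamics. arXiv:2506.23572.
22. Trakhinin, Y.: Existence of compressible current-vortex sheets: variable coefficients linear analysis. *Arch. Ration. Mech. Anal.* **177**, 331–366 (2005).
23. Wang, Y., Xin, Z.: Existence of multi-dimensional contact discontinuities for the ideal compressible magnetohydrodynamics. *Comm. Pure Appl. Math.* **77** (2024).
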